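\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{informal}{Informal Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox{algorithm}[1]{title={#1},fonttitle=\bfseries,before skip=12pt,after skip=12pt}

\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dif}{\dif t}}
\newcommand{\Poisson}{\mathrm{Poisson}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\RR}{\mathrm{RR}}
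\newcommand{\MarkSwap}{\mathrm{MarkSwap}}

\title{Round-Robin Bounds for Generalized Balls into Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Generalized Balls into Bins, the edges of a weighted hypergraph arrive by Poisson processes, and each must be allocated at once to one of its vertices.
Huang, Lin, Lou, Xiang, and Yang (2026) proved that Greedy is optimal for all convex and concave functions of the loads, under three restrictions: each ball has two choices, the guarantee is amortized over the bins, and it is stated in terms of the maximum degree.
We remove each restriction in turn.
First, we extend their theorem to any number of choices, which proves their conjecture.
Second, we give a two-choice algorithm, Move-to-Back, that meets their bound at every single bin.
On regular graphs it gives each bin exactly the optimal load distribution, without ever looking at the loads.
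Third, on arbitrary graphs, Move-to-Back attains the optimal amortized bound for all degrees simultaneously.
\end{abstract}

\section{Introduction}

Letting each ball choose between a few bins is one of the cheapest ways to even out the loads.
Azar, Broder, Karlin, and Upfal~\cite{ABKU} discovered this for the maximum load under uniformly random choices.
Feldman, Mehta, Mirrokni, and Muthukrishnan~\cite{FMMM} later used two choices to pass the $1-\frac1e$ barrier in Online Stochastic Matching.

Recently, Huang, Lin, Lou, Xiang, and Yang~\cite{HLLXY} placed both problems in one model, Generalized Balls into Bins.
A ball is a set of $k$ bins, and balls of each type arrive by a Poisson process.
The \emph{degree} $d_v$ of a bin $v$ is its expected load when every ball goes to a uniformly random incident bin.
The task is to control $\E f(L_v)$ in terms of $d_v$, where $L_v$ is the final load and $f$ is convex or concave.
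Examples are $f(L)=\min\{L,c\}$ for matching with capacity $c$, $f(L)=\frac{L^2+L}{2}$ for total completion time, and $f(L)=e^L$ for load balancing.

The main theorem of~\cite{HLLXY} concerns two-choice instances with degrees at most $d$.
It says that, per unit of degree, Greedy does at least as well on every such instance as the best algorithm does on two bins of degree $d$.
This guarantee is \emph{amortized}: it bounds only $\sum_v \E f(L_v)$.
For individual bins, they proved a weaker bound using another algorithm, Mark-and-Swap.
For $k\ge3$, they treated $f(L)=\min\{L,c\}$ with an algorithm tailored to $c$, and conjectured that Greedy performs equally well~\cite[Section~7.2]{HLLXY}.

\subsection{Conceptual Contribution}

We measure everything against one family of distributions.
Take $k$ bins and a single ball of rate $kd$ incident to all of them.
The best one can do is to serve the bins in round-robin order.
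A random bin then receives
\[
 \frac{\Poisson(kd)}{k}, \quad\text{randomly rounded to an adjacent integer.}
\]
We call this the \emph{round-robin distribution} $\RR_k(d)$.
No algorithm can promise more to a bin of degree $d$, with or without amortization (Lemma~\ref{lem:optimal}).

In a general instance, a bin shares balls with many neighbors, and these may all be due for a ball at the same moment.
So the bins cannot simply take turns.
Our results show that the round-robin benchmark is nevertheless attainable, in considerably greater generality than was known.
The table below gives the settings in which it is attained.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\toprule
 & Choices & Functions $f$ & Guarantee & Benchmark at\\
\midrule
Chen, Huang, and Sun~\cite{CHS} & $2$ & $\min\{L,1\}$ & per bin & own degree\\
Greedy~\cite{HLLXY} & $2$ & convex/concave & amortized & max degree\\
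Proportional Greedy~\cite{HLLXY} & any $k$ & $\min\{L,c\}$, one $c$ & amortized & max degree\\
\midrule
Theorem~\ref{thm:greedy} & \textbf{any $k$} & convex/concave & amortized & max degree\\
Theorems~\ref{thm:regular} and~\ref{thm:bounded} & $2$ & convex/concave & \textbf{per bin} & max degree\\
Theorem~\ref{thm:general} & $2$ & convex/concave & amortized & \textbf{own degree}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Technical Contribution}

We state the results for convex $f$. The inequalities reverse for concave $f$.
Write $f(D)$ for the expectation of $f$ under a distribution $D$.

\paragraph{Greedy with Any Number of Choices.}
Our first result proves the conjecture of~\cite{HLLXY}.
Its case $k=2$ is their main theorem.

\begin{informal}[Theorem~\ref{thm:greedy}]
For any $k\ge2$, any instance with degrees at most $d$, and any convex $f$ with $f(0)=0$, Greedy satisfies
\[
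 \sum_v \E f(L_v)\le \sum_v \frac{d_v}{d}\cdot f\big(\RR_k(d)\big).
\]
\end{informal}

We take two ideas from~\cite{HLLXY}: potentials attached to balls, and Chebyshev's sum inequality applied at each bin.
Their potential depends on the total remaining capacity of a ball's bins, which does not determine Greedy's decision when $k\ge3$.
We instead fix a level and count how many of a ball's bins lie below it.
This count controls how fast Greedy lifts bins to that level.
It yields $k$ potentials per level, and these link into a ladder of differential inequalities that is tight for round robin.

\paragraph{Optimal Bounds without Amortization.}
Our second algorithm, \emph{Move-to-Back}, keeps the bins in a queue.
A two-choice ball goes to whichever of its bins is nearer the front, and then \emph{both} bins move to the back, the receiver last.

\begin{informal}[Theorems~\ref{thm:regular} and~\ref{thm:bounded}]
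On every $d$-regular two-choice instance, the load of every bin under Move-to-Back has distribution exactly $\RR_2(d)$.
If the degrees are at most $d$, then the bound of Informal Theorem~1 with $k=2$ holds at each bin separately.
\end{informal}

The reason for moving both bins is that the relative order of any two bins then flips at constant rates, whatever happens in the rest of the graph.
This closes the equations for a single bin's load.
On regular instances the algorithm does not need to know the rates, and they may even vary over time (Section~\ref{sec:discussion}).
The next table compares the per-bin guarantees on regular instances; the first two columns are from~\cite{HLLXY}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\toprule
 & Random & Mark-and-Swap & Move-to-Back (optimal)\\
\midrule
$\E\min\{L,1\}$ at degree $1$ & $0.63$ & $0.73$ & $0.73$\\
$\E\frac{L^2+L}{2}$ at degree $1$ & $1.5$ & $1.36$ & $1.31$\\
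$\E e^L$ at degree $1$ & $5.57$ & $4.76$ & $3.89$\\
Variance at integer degree $d$ & $d$ & $(1-\frac{2}{e^2})d\approx0.73d$ & $\frac d2+\frac{1-e^{-4d}}{8}$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Optimal Bounds without a Degree Bound.}
The bound in Informal Theorem~1 is tight for bins of degree $d$, but deteriorates when the degrees vary.
For example, a single bin of large degree $d$ reduces the matching guarantee of each degree-$1$ bin from $0.73$ to about $1/d$.
Our third result charges every bin according to its own degree.

\begin{informal}[Theorem~\ref{thm:general}]
For any two-choice instance and any convex $f$, Move-to-Back satisfies
\[
 \sum_v \E f(L_v)\le\sum_v f\big(\RR_2(d_v)\big).
\]
\end{informal}

This is the best possible amortized bound at every degree at once.
The proof expresses each bin's load through sums of independent waiting times.
It then uses convexity to replace waiting times of mixed speeds by waiting times of a single speed.

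\subsection{Future Directions}

The natural common strengthening of our results is the following statement: \emph{for every $k$ and every instance, some online algorithm ensures $\E f(L_v)\le f(\RR_k(d_v))$ for every bin $v$ and every convex $f$.}
We neither prove nor refute it.
We prove it for regular instances with $k=2$.
We prove its amortized form for all instances with $k=2$, and for regular instances with any $k$.
The per-bin statement remains open for irregular graphs and for regular hypergraphs with $k\ge3$.

\subsection{Other Related Work}

\paragraph{Graphical Allocation.}
Two-choice allocation on graphs has mostly been studied for the maximum load or the gap between loads~\cite{KP,PTW,BF}, recently in~\cite{BPSS,Oke}.
Those results are asymptotic, whereas ours are exact bounds on load distributions.

\paragraph{Online Matching and Rounding.}
Chen, Huang, and Sun~\cite{CHS} gave a two-choice algorithm that leaves a bin empty with probability at most $(1+d_v)e^{-2d_v}$, even for non-homogeneous arrivals.
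This is the probability that $\RR_2(d_v)$ is zero, so Theorems~\ref{thm:regular}--\ref{thm:general} are not new for $f(L)=\min\{L,1\}$.
Favoring a resource that has waited longer is also the principle behind the rounding schemes of Blanc and Charikar~\cite{BC} and of Huang, Patton, Yang, and Zhao~\cite{HPYZ} for adversarial arrivals.
D\"utting, Feldman, and Molina~\cite{DFM} determined the optimal competitive ratio of unweighted Online Stochastic Matching; their benchmark is the offline optimum rather than a function of the degrees.

\paragraph{Self-Organizing Lists.}
Move-to-Back is a relative of the move-to-front rule.
Analyzing such a rule through the relative order of two items goes back to McCabe~\cite{McC}.
What we add is to track this order jointly with a bin's load.

\section{Preliminaries}

Let $z^+=\max\{z,0\}$.
We write $\Poisson(x)$, $\Exp(x)$, and $\Bin(n,p)$ for the Poisson, exponential (with rate $x$), and binomial distributions.

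For integrable random variables, $X\succeq Y$ means that $\E f(X)\le\E f(Y)$ for all convex $f$.
This is second-order stochastic dominance between variables of equal mean.
We use two standard facts~\cite[Section~3.A]{SS}.
For non-negative $X$ and $Y$ of equal mean, $X\succeq Y$ holds if and only if $\E(X-t)^+\le\E(Y-t)^+$ for all $t\ge0$.
Also, $\succeq$ is preserved under sums of independent variables.

Chebyshev's sum inequality states that if $w_i\ge0$, and $(a_i)$ and $(b_i)$ are similarly ordered, then
$(\sum_i w_ia_i)(\sum_i w_ib_i)\le(\sum_i w_i)(\sum_i w_ia_ib_i)$.

For an integer $j\ge0$, define
\[
 \Psi_j(x)=\E_{N\sim\Poisson(x)}(N-j)^+ .
\]
Then $\Psi_0(x)=x$.
For $j\ge1$ we have $\Psi_j(0)=0$ and
\begin{equation}\label{eq:psi}
 \Psi_j'(x)=\Pr_{N\sim\Poisson(x)}[N\ge j]=\Psi_{j-1}(x)-\Psi_j(x).
\end{equation}
In particular, $\Psi_j$ is strictly convex for $j\ge1$.
If $\Gamma_j$ is a sum of $j$ independent $\Exp(1)$ variables, the probability in~\eqref{eq:psi} equals $\Pr[\Gamma_j\le x]$.
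Integrating gives
\begin{equation}\label{eq:gamma}
 \Psi_j(x)=\E(x-\Gamma_j)^+ .
\end{equation}

\begin{lemma}[Ladder]\label{lem:ladder}
Let $r,\kappa>0$ and $\phi_0(t)=\kappa rt$.
Suppose that $\phi_j(0)=0$ and $\phi_j'\le r(\phi_{j-1}-\phi_j)$ for all $j\ge1$.
Then $\phi_j(t)\le\kappa\Psi_j(rt)$ for all $j$ and $t\ge0$.
If all the differential inequalities are equalities, so is the conclusion.
\end{lemma}

\begin{proof}
Let $\delta_j(t)=\phi_j(t)-\kappa\Psi_j(rt)$.
Then $\delta_0\equiv0$ and $\delta_j(0)=0$.
By~\eqref{eq:psi}, $(e^{rt}\delta_j)'\le re^{rt}\delta_{j-1}$, with equality in the second case.
Both claims follow by induction on $j$.
\end{proof}

As in~\cite{HLLXY}, it is enough to study the overflow of the loads above each integer level.

\begin{lemma}[Reduction to Overflows]\label{lem:reduction}
Let $(A_v)_{v\in V}$ and $(B_v)_{v\in V}$ be finite families of integrable random variables in $\Z_{\ge0}$.
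Suppose that $\sum_v\E A_v=\sum_v\E B_v$, and that $\sum_v\E(A_v-c)^+\le\sum_v\E(B_v-c)^+$ for all integers $c\ge1$.
Then $\sum_v\E f(A_v)\le\sum_v\E f(B_v)$ for every convex $f:\Z_{\ge0}\to\R$.
\end{lemma}

\begin{proof}
For every $L\in\Z_{\ge0}$,
\begin{equation}\label{eq:decomposition}
 f(L)=f(0)+\big(f(1)-f(0)\big)L+\sum_{c\ge1}\big(f(c+1)-2f(c)+f(c-1)\big)(L-c)^+,
\end{equation}
since the two sides agree at $L=0,1$ and have the same second differences.
The terms of the sum are non-negative, so we may take expectations term by term, allowing the value $+\infty$.
\end{proof}

\section{Model of Generalized Balls into Bins}

We use the model of~\cite{HLLXY}.
An instance has a finite set $V$ of bins and a family $E$ of $k$-element subsets of $V$, called balls.
Copies of ball $e$ arrive by a Poisson process of rate $\lambda_e\ge0$, independently for different $e$.
Each must be allocated on arrival to a bin of $e$.
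Let $L_v(t)$ be the load of bin $v$ at time $t$.
The horizon is $[0,1]$, and $L_v=L_v(1)$ is the final load; in proofs we let the process run for all $t\ge0$.
The \emph{incident rate} and the \emph{degree} of $v$ are
\[
 r_v=\sum_{e\ni v}\lambda_e
 \qquad\text{and}\qquad
 d_v=\frac{r_v}{k}.
\]
We discard bins of degree zero.
An instance is \emph{$d$-regular} if all degrees equal $d$.
Every algorithm satisfies
\begin{equation}\label{eq:total}
 \sum_v\E L_v(t)=\Lambda t,\qquad\text{where}\quad\Lambda=\sum_e\lambda_e=\sum_vd_v .
\end{equation}

For convex $f$, an algorithm \emph{guarantees the bound} $g$ if $\E f(L_v)\le g(d_v)$ for all $v$.
It guarantees the \emph{amortized bound} $g$ if $\sum_v\E f(L_v)\le\sum_vg(d_v)$.
All results for convex $f$ apply to concave $f$ with reversed inequalities, by considering $-f$.

\begin{definition}[Round-Robin Distribution]
$\RR_k(d)$ is the distribution of $\lfloor (N+U)/k\rfloor$, where $N\sim\Poisson(kd)$, and $U$ is independent and uniform on $\{0,\dots,k-1\}$.
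\end{definition}

For any integer $n\ge0$, the $k$ numbers $\lfloor(n+i)/k\rfloor$, $0\le i<k$, sum to $n$ and differ by at most one.
Hence their overflows above an integer $c\ge0$ sum to $(n-kc)^+$, and
\begin{equation}\label{eq:rr}
 \E_{L\sim\RR_k(d)}(L-c)^+=\frac1k\,\Psi_{kc}(kd).
\end{equation}
In particular, $\RR_k(d)$ has mean $d$.
The following limit on all algorithms was observed in~\cite{HLLXY} for $k=2$.

\begin{lemma}\label{lem:optimal}
Let $f$ be convex.
If an algorithm guarantees a bound $g$, amortized or not, on the instance with $k$ bins and one ball of rate $kd$, then $g(d)\ge f(\RR_k(d))$.
\end{lemma}

\begin{proof}
Given $n$ arrivals, convexity shows that $\sum_vf(L_v)$ is smallest when the loads differ by at most one, that is, when they are the numbers $\lfloor(n+i)/k\rfloor$.
Averaging over $n$ gives $kg(d)\ge kf(\RR_k(d))$.
\end{proof}

All processes below are Markov chains with bounded total jump rate, and all quantities we track grow at most linearly in the loads.
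Thus the derivative of an expectation is the expectation of the \emph{drift}, meaning the sum over possible jumps of the jump's rate times the change it causes.

\section{Greedy Algorithm and a Ladder of Potentials}

\begin{algorithm}{Greedy Algorithm}
Give each ball to a uniformly random bin among its least loaded incident bins.
\end{algorithm}

\begin{theorem}\label{thm:greedy}
Let $k\ge2$, and consider a $k$-choice instance with degrees at most $d$.
For every convex $f:\Z_{\ge0}\to\R$, Greedy satisfies
\[
 \sum_{v}\E f(L_v)\le\sum_{v}\bigg[\Big(1-\frac{d_v}{d}\Big)f(0)+\frac{d_v}{d}\,f\big(\RR_k(d)\big)\bigg].
\]
\end{theorem}

By Lemma~\ref{lem:optimal}, the term for a bin of degree $d$ cannot be improved.

\subsection{Analysis Framework}

Let $r=kd$, so that $r_v\le r$ for all $v$.
Given a load vector $(L_v)_{v\in V}$, a level $a\ge1$, and a ball $e$, let
\[
 Y_e^a=\big|\{v\in e: L_v<a\}\big| .
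\]
For $a\ge1$ and $0\le i\le k$, define the potential
\[
 \Phi_{a,i}=r\sum_{v}(L_v-a)^++\sum_{e}\lambda_e\,(i-Y_e^a)^+ ,
\]
and let $\Phi_{0,0}=r\sum_vL_v$.

To interpret this, consider the instance with a single ball of rate $r$.
After $n$ arrivals, $\Phi_{a,i}=r\,(n-(ka-i))^+$.
So $\Phi_{a,i}$ plays the role of the overflow of the number of arrivals above $ka-i$.
The next two lemmas show that, in every instance, the potentials behave at least as well as these overflows.

\begin{lemma}[Boundary Conditions]\label{lem:boundary}
All potentials vanish when the bins are empty.
Moreover, $\Phi_{a,k}\le\Phi_{a-1,0}$ for all $a\ge1$ and all load vectors.
\end{lemma}

\begin{proof}
When the bins are empty, $Y_e^a=k\ge i$, which gives the first claim.
For the second, we have
\[
 \sum_e\lambda_e(k-Y_e^a)=\sum_vr_v\one[L_v\ge a]\le r\sum_v\one[L_v\ge a],
\]
and $(L_v-a)^++\one[L_v\ge a]=(L_v-(a-1))^+$.
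\end{proof}

\begin{lemma}[Drift]\label{lem:drift}
Let $a\ge1$ and $0\le i<k$.
At every load vector, the drift of $\Phi_{a,i}$ under Greedy is at most $r\,(\Phi_{a,i+1}-\Phi_{a,i})$.
\end{lemma}

\begin{proof}
Write $Y_e=Y_e^a$, and note that
\begin{equation}\label{eq:difference}
 \Phi_{a,i+1}-\Phi_{a,i}=\sum_e\lambda_e\one[Y_e\le i].
\end{equation}

The first term of $\Phi_{a,i}$ grows by $r$ when a ball goes to a bin of load at least $a$, and is otherwise unchanged.
Greedy does this to a ball $e$ exactly when $Y_e=0$.
So the drift of the first term is
\begin{equation}\label{eq:first}
 r\sum_e\lambda_e\one[Y_e=0].
\end{equation}

The second term changes only when a ball goes to a bin $v$ of load exactly $a-1$.
Then $Y_e$ drops by one for each $e\ni v$, and the term grows by $\sum_{e\ni v}\lambda_e\one[Y_e\le i]$.

Consider how fast such a bin $v$ receives balls.
If $v$ is least loaded in $e$, then the least loaded bins of $e$ are precisely its $Y_e$ bins below level $a$, so $v$ receives $e$ with probability $1/Y_e$.
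Otherwise $v$ does not receive $e$.
Hence $v$ receives balls at rate at most $\sum_{e\ni v}\lambda_e/Y_e$.

Both $1/Y_e$ and $\one[Y_e\le i]$ are non-increasing in $Y_e$.
By Chebyshev's sum inequality, bin $v$ contributes to the drift at most
\[
 \bigg(\sum_{e\ni v}\frac{\lambda_e}{Y_e}\bigg)\bigg(\sum_{e\ni v}\lambda_e\one[Y_e\le i]\bigg)
 \le r\sum_{e\ni v}\lambda_e\frac{\one[Y_e\le i]}{Y_e}.
\]
The right-hand side is well defined and non-negative for every bin with $L_v<a$, so we may sum it over all these bins.
Each ball $e$ then appears $Y_e$ times.
Thus the drift of the second term is at most
\begin{equation}\label{eq:second}
 r\sum_e\lambda_e\one[1\le Y_e\le i].
\end{equation}
The sum of~\eqref{eq:first} and~\eqref{eq:second} is $r$ times~\eqref{eq:difference}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Each integer $j\ge1$ can be written uniquely as $j=ka-i$ with $a\ge1$ and $0\le i<k$.
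Let $\phi_j(t)$ be the expectation of $\Phi_{a,i}$ at time $t$.
Let $\phi_0(t)$ be that of $\Phi_{0,0}$, which equals $\Lambda rt$ by~\eqref{eq:total}.

The expectation of $\Phi_{a,i+1}$ is at most $\phi_{j-1}(t)$.
This holds by definition if $i+1<k$, and by Lemma~\ref{lem:boundary} if $i+1=k$.
Therefore Lemma~\ref{lem:drift} gives $\phi_j'\le r(\phi_{j-1}-\phi_j)$.
Since $\phi_j(0)=0$, Lemma~\ref{lem:ladder} yields $\phi_j(1)\le\Lambda\Psi_j(r)$.

Take $j=kc$ and divide by $r$.
By~\eqref{eq:rr},
\[
 \sum_v\E(L_v-c)^+\le\frac{\Lambda}{kd}\,\Psi_{kc}(kd)=\sum_v\frac{d_v}{d}\E_{L\sim\RR_k(d)}(L-c)^+ .
\]
Now apply Lemma~\ref{lem:reduction} with $A_v=L_v$, letting $B_v$ be drawn from $\RR_k(d)$ with probability $d_v/d$ and be zero otherwise.
The total means agree by~\eqref{eq:total}.
\end{proof}

\subsection{Application to Matching}

Taking the concave function $f(L)=\min\{L,c\}$ gives the statement conjectured in~\cite{HLLXY}.

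\begin{corollary}
On a $k$-choice instance with degrees at most $d$, Greedy satisfies, for all integers $c\ge1$ simultaneously,
\[
 \sum_v\E\min\{L_v,c\}\ge\frac{\E_{N\sim\Poisson(kd)}\min\{N,kc\}}{kd}\sum_vd_v .
\]
\end{corollary}

\section{Move-to-Back Algorithm}

From now on $k=2$.
We write $\lambda_{uv}$ for the rate of ball $\{u,v\}$, which is zero if the ball is absent.
The algorithm takes a \emph{speed} $\mu_v\ge r_v$ for each bin.
We will use either $\mu_v=r_v$ or a common speed for all bins.

\begin{algorithm}{Move-to-Back Algorithm}
\begin{itemize}
\item At time $0$, draw independent values from $\Exp(\mu_v)$, one for each bin $v$. Queue the bins in decreasing order of these values, with the largest at the front.
\item When a ball $\{u,v\}$ arrives, where $v$ is ahead of $u$:
\begin{enumerate}
\item Give the ball to $v$.
\item Move $u$ to the back of the queue, and then move $v$ to the back.
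\end{enumerate}
\item In addition, move each bin $v$ to the back at the points of an independent Poisson process of rate $\mu_v-r_v$.
\end{itemize}
\end{algorithm}

Fix a bin $v$.
For $u\ne v$, let $I_u(t)$ be the indicator that $v$ is ahead of $u$ at time $t$.
The initial order gives $\E I_u(0)=\mu_u/(\mu_u+\mu_v)$.
The whole analysis rests on the following equations, which involve no load other than $L_v$.

\begin{lemma}\label{lem:closed}
Let $h:\Z_{\ge0}\to\R$ grow at most linearly, and let $u\ne v$.
Suppressing the time argument, we have
\begin{align}
 \ddt\E h(L_v)&=\sum_{w\ne v}\lambda_{wv}\E\big[\big(h(L_v+1)-h(L_v)\big)I_w\big],\label{eq:closed1}\\
 \ddt\E\big[h(L_v)I_u\big]&=\mu_u\E h(L_v)-(\mu_u+\mu_v)\E\big[h(L_v)I_u\big].\label{eq:closed2}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:closed1} holds because $v$ receives a ball $\{w,v\}$ exactly when $I_w=1$.

For~\eqref{eq:closed2}, say that a jump \emph{touches} a bin if it is the arrival of an incident ball or an additional move of that bin.
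Each bin $w$ is touched at rate $\mu_w$, regardless of the state.
We compute the drift of $h(L_v)I_u$ in two cases.

\emph{Case 1: $I_u=1$.}
Every jump touching $v$ leaves $v$ behind $u$.
This includes an arrival of $\{u,v\}$, after which $v$ is last.
Other jumps change neither $I_u$ nor $L_v$.
So the drift is $-\mu_vh(L_v)$.

\emph{Case 2: $I_u=0$.}
Every jump touching $u$ leaves $u$ behind $v$ and does not change $L_v$.
This includes an arrival of $\{u,v\}$, which goes to $u$ and puts $u$ last.
Other jumps keep $I_u=0$, so the product stays zero even if $L_v$ changes.
So the drift is $\mu_uh(L_v)$.

In both cases the drift equals $h(L_v)\big(\mu_u(1-I_u)-\mu_vI_u\big)$.
\end{proof}

For integers $c\ge0$, define
\[
 H_c(t)=\E\big(L_v(t)-c\big)^+,\qquad
 G_{u,c}(t)=\Pr\big[L_v(t)\ge c\text{ and }I_u(t)=1\big].
\]
Equation~\eqref{eq:closed2} with $h\equiv1$ shows that $G_{u,0}$ stays equal to $\mu_u/(\mu_u+\mu_v)$.
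Then~\eqref{eq:closed1} with $h(L)=L$ gives
\begin{equation}\label{eq:mean}
 H_0(t)=m_vt,\qquad\text{where}\quad m_v=\sum_{u\ne v}\frac{\lambda_{uv}\,\mu_u}{\mu_u+\mu_v}.
\end{equation}
For $c\ge1$, we have $\Pr[L_v(t)\ge c]=H_{c-1}(t)-H_c(t)$.
Apply~\eqref{eq:closed1} to $h(L)=(L-c)^+$ and~\eqref{eq:closed2} to $h(L)=\one[L\ge c]$ to get
\begin{equation}\label{eq:system}
 H_c'=\sum_{u\ne v}\lambda_{uv}G_{u,c},\qquad
 G_{u,c}'=\mu_u(H_{c-1}-H_c)-(\mu_u+\mu_v)G_{u,c},
\end{equation}
with $H_c(0)=G_{u,c}(0)=0$.

\subsection{Regular Graphs}

On a $d$-regular instance we use the speeds $\mu_v=r_v=2d$.
The initial order is then uniformly random, and there are no additional moves.

\begin{theorem}\label{thm:regular}
On any $d$-regular two-choice instance, Move-to-Back gives $L_v\sim\RR_2(d)$ for every bin $v$.
\end{theorem}

\begin{proof}
Let $r=2d$.
For $c\ge1$, the functions $G_{u,c}$ for different $u$ solve the same linear equation in~\eqref{eq:system} with the same initial value.
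So they equal a common function $G_c$, and
\[
 H_c'=rG_c,\qquad G_c'=r\,(H_{c-1}-H_c-2G_c).
\]
Set $\phi_{2c}=H_c$ for $c\ge0$, and $\phi_{2c-1}=H_c+G_c$ for $c\ge1$.
Then, for $c\ge1$,
\[
 \phi_{2c}'=r\,(\phi_{2c-1}-\phi_{2c}),\qquad
 \phi_{2c-1}'=r\,(H_{c-1}-H_c-G_c)=r\,(\phi_{2c-2}-\phi_{2c-1}).
\]
By~\eqref{eq:mean}, $\phi_0(t)=rt/2$.
The equality case of Lemma~\ref{lem:ladder} gives $H_c(1)=\frac12\Psi_{2c}(2d)$.
By~\eqref{eq:rr}, $L_v$ and $\RR_2(d)$ have the same expected overflow above every integer $c\ge0$.
These overflows determine a distribution on $\Z_{\ge0}$.
\end{proof}

By Lemma~\ref{lem:optimal}, this guarantee is optimal for every convex and every concave function.
Since it holds per bin, different bins may have different functions, such as different weights and capacities in matching.

\subsection{Bounded Degrees}

\begin{theorem}\label{thm:bounded}
Consider a two-choice instance with degrees at most $d$, and run Move-to-Back with all speeds equal to $2d$.
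Then each load $L_v$ is distributed as $\Bin(B,d_v/d)$ with $B\sim\RR_2(d)$.
Consequently, for every bin $v$ and every convex $f:\Z_{\ge0}\to\R$,
\[
 \E f(L_v)\le\Big(1-\frac{d_v}{d}\Big)f(0)+\frac{d_v}{d}\,f\big(\RR_2(d)\big).
\]
\end{theorem}

\begin{proof}
Let $\theta=d_v/d$.
Fix $z\in[0,1]$ and apply Lemma~\ref{lem:closed} to $h(L)=(1-z)^L$.
Let $P(t)=\E h(L_v(t))$.
As in the previous proof, $Q(t)=\E[h(L_v(t))I_u(t)]$ does not depend on $u$.
Since $r_v=2d\theta$, we obtain
\[
 P'=-2d\,\theta z\,Q,\qquad Q'=2d\,(P-2Q),\qquad P(0)=1,\qquad Q(0)=\tfrac12 .
\]
This system depends on $\theta$ and $z$ only through their product.
It is therefore also the system for a bin of a $d$-regular instance, with $\theta z$ in place of $z$.
Theorem~\ref{thm:regular} gives
\[
 \E(1-z)^{L_v}=\E(1-\theta z)^B,
\]
and the right-hand side is the generating function of $\Bin(B,\theta)$ at $1-z$.
This proves the first claim.

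For $B\ge1$ and $0\le n\le B$, convexity gives $f(n)\le(1-\frac nB)f(0)+\frac nBf(B)$.
Averaging over $n\sim\Bin(B,\theta)$ bounds the conditional expectation of $f$ by $(1-\theta)f(0)+\theta f(B)$.
This bound also holds when $B=0$.
Averaging over $B$ proves the second claim.
\end{proof}

Summing over the bins recovers the amortized bound that~\cite{HLLXY} proved for Greedy.

\subsection{General Case}

For arbitrary degrees, we use the speeds $\mu_v=r_v$.
Equation~\eqref{eq:mean} shows that this shifts load from high-degree bins to their low-degree neighbors, so the guarantee is amortized.

\begin{theorem}\label{thm:general}
On any two-choice instance, Move-to-Back with speeds $\mu_v=r_v$ satisfies, for every convex $f:\Z_{\ge0}\to\R$,
\[
 \sum_v\E f(L_v)\le\sum_vf\big(\RR_2(d_v)\big).
\]
\end{theorem}

By Lemma~\ref{lem:optimal}, no amortized bound valid on all instances is smaller at any degree.
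By~\eqref{eq:decomposition} and~\eqref{eq:rr}, the function $x\mapsto f(\RR_2(x))$ is strictly convex where finite, unless $f$ is affine.
The bound of~\cite{HLLXY} is its chord between $0$ and $d$.
Thus, for non-affine $f$ with $f(\RR_2(d))<\infty$, Theorem~\ref{thm:general} is strictly stronger on every irregular instance.

The proof uses an auxiliary waiting time.
Fix a bin $v$, and define
\[
 \theta_u=\frac{\lambda_{uv}}{r_v},\qquad
 \beta=\sum_u\frac{\theta_ur_u}{r_u+r_v},\qquad
 \omega_u=\frac{\theta_ur_u}{\beta\,(r_u+r_v)} .
\]
Here and below, $u$ ranges over the neighbors of $v$.
Both $\theta$ and $\omega$ are probability distributions, and $m_v=r_v\beta$ by~\eqref{eq:mean}.

\begin{definition}[Waiting Time]
Draw a \emph{label} from $\theta$, and redraw it independently from $\theta$ at the points of a Poisson process of rate $r_v$.
While the label is $u$, an alarm rings at rate $r_u$.
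Let $W$ be the time of the first ring.
\end{definition}

\begin{lemma}\label{lem:renewal}
Let $X_1,X_2,\ldots\sim\Exp(1)$ and $W_1,W_2,\ldots\sim W$ all be independent.
For every $c\ge1$,
\[
 H_c(t)=m_v\,\E\bigg(t-\sum_{j=1}^c\Big(\frac{X_j}{r_v}+W_j\Big)\bigg)^{\!+}.
\]
\end{lemma}

\begin{proof}
Let a hat denote the Laplace transform in $t$, evaluated at $s>0$.
Put $q_u=s+r_u+r_v$.
From~\eqref{eq:system}, $\widehat G_{u,c}=\frac{r_u}{q_u}(\widehat H_{c-1}-\widehat H_c)$, and hence
\[
 s\widehat H_c=\alpha\,(\widehat H_{c-1}-\widehat H_c),\qquad\text{where}\quad\alpha=r_v\sum_u\frac{\theta_ur_u}{q_u}.
\]
Since $\widehat H_0=m_v/s^2$, it follows that
\begin{equation}\label{eq:laplace}
 \widehat H_c=\frac{m_v}{s^2}\Big(\frac{\alpha}{s+\alpha}\Big)^c .
\end{equation}

Conditioning on the first label and on whether a ring or a redraw comes first gives
\[
 \E e^{-sW}=\sum_u\theta_u\frac{r_u+r_v\E e^{-sW}}{q_u},
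 \qquad\text{so}\qquad
 \E e^{-sW}=\frac{\sum_u\theta_ur_u/q_u}{\sum_u\theta_u(s+r_u)/q_u}.
\]
The identity $sq_u+r_ur_v=(s+r_u)(s+r_v)$ shows that $s+\alpha=(s+r_v)\sum_u\theta_u(s+r_u)/q_u$.
Therefore
\[
 \frac{\alpha}{s+\alpha}=\frac{r_v}{s+r_v}\,\E e^{-sW}=\E e^{-s(X_1/r_v+W_1)} .
\]
For any random variable $S\ge0$, the transform of $t\mapsto\E(t-S)^+$ is $\E e^{-sS}/s^2$.
So by~\eqref{eq:laplace}, the two sides of the lemma have the same transform.
Both are continuous and grow at most linearly, so they are equal.
\end{proof}

Next we show that $W$ is less variable than a waiting time whose label is drawn once from $\omega$ and never changed.

\begin{lemma}\label{lem:freeze}
Let $X\sim\Exp(1)$ and $J\sim\omega$ be independent.
Then $W\succeq X/r_J$.
\end{lemma}

\begin{proof}
Let $\tau_u$ be the expected time spent with label $u$ before $W$.
The period until the first ring or redraw has label $u$ with probability $\theta_u$, and then has mean length $1/(r_u+r_v)$.
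With probability $1-\beta$ this period ends in a redraw, and the process starts afresh.
Hence $\tau_u=\frac{\theta_u}{r_u+r_v}+(1-\beta)\tau_u$, which gives
\[
 \tau_u=\frac{\theta_u}{\beta\,(r_u+r_v)}=\frac{\omega_u}{r_u}.
\]
In particular, $\E W=\sum_u\tau_u=\E[X/r_J]$.

Fix $t>0$.
Let $S_u(t)$ be the probability of no ring in $[0,t]$ when the initial label is $u$.
By the Markov property,
\begin{equation}\label{eq:stoploss}
 \E(W-t)^+=\int_0^\infty\Pr[W>y+t]\,\dif y=\sum_u\tau_uS_u(t).
\end{equation}
Let $\pi$ be the probability distribution proportional to $(\tau_u)$.
Run the label process from $\pi$ without stopping it, and let $R(y)$ be the alarm rate at time $y$.
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
 \sum_u\pi_uS_u(t)=\E\exp\Big(-\int_0^tR(y)\,\dif y\Big)\le\frac1t\int_0^t\E e^{-tR(y)}\,\dif y .
\end{equation}
The distribution of the label at time $y$ is a mixture of $\pi$ and $\theta$.
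Now $\pi_u$ is proportional to $\theta_u/(r_u+r_v)$, and both $1/(r_u+r_v)$ and $e^{-tr_u}$ decrease in $r_u$.
So Chebyshev's sum inequality gives $\sum_u\theta_ue^{-tr_u}\le\sum_u\pi_ue^{-tr_u}$.
Hence the right-hand side of~\eqref{eq:jensen} is at most $\sum_u\pi_ue^{-tr_u}$.
Substituting into~\eqref{eq:stoploss},
\[
 \E(W-t)^+\le\sum_u\tau_ue^{-tr_u}=\sum_u\omega_u\frac{e^{-tr_u}}{r_u}=\E(X/r_J-t)^+ .
\]
Together with the equality of the means, this proves the lemma.
\end{proof}

The last ingredient is an elementary averaging inequality that separates the different speeds in a sum.

\begin{lemma}\label{lem:average}
Let $X_1,\dots,X_n\sim\Exp(1)$ be independent, and let $b_1,\dots,b_n>0$.
Then
\[
 \E\bigg(1-\sum_{i=1}^n\frac{X_i}{b_i}\bigg)^{\!+}\le\frac1n\sum_{i=1}^n\frac{\Psi_n(b_i)}{b_i}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_iX_i$ and $D_i=X_i/\Gamma$.
The $D_i$ sum to one, so by convexity
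\[
 \Big(1-\sum_i\frac{X_i}{b_i}\Big)^+=\Big(\sum_iD_i\Big(1-\frac{\Gamma}{b_i}\Big)\Big)^+\le\sum_iD_i\Big(1-\frac{\Gamma}{b_i}\Big)^+ .
\]
By symmetry, $\E[D_i\mid\Gamma]=1/n$.
By~\eqref{eq:gamma}, $\E(1-\Gamma/b_i)^+=\Psi_n(b_i)/b_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $c\ge1$, and write $\gamma_w=\Psi_{2c}(r_w)/r_w$ for each bin $w$.
Consider a bin $v$.
The function $x\mapsto(1-x)^+$ is convex, and $\succeq$ is preserved under independent sums.
So Lemmas~\ref{lem:renewal} and~\ref{lem:freeze} give
\[
 \E(L_v-c)^+\le m_v\,\E\bigg(1-\sum_{j=1}^c\Big(\frac{X_j}{r_v}+\frac{X_j'}{r_{J_j}}\Big)\bigg)^{\!+},
\]
where $X_j,X_j'\sim\Exp(1)$ and $J_j\sim\omega$ are all independent.
Condition on $J_1,\dots,J_c$ and apply Lemma~\ref{lem:average} with $n=2c$.
Averaging over the $J_j$, we get
\[
 \E(L_v-c)^+\le m_v\sum_u\omega_u\frac{\gamma_u+\gamma_v}{2}
 =\sum_u\lambda_{uv}\,\frac{r_u}{r_u+r_v}\cdot\frac{\gamma_u+\gamma_v}{2}.
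\]

Now sum over $v$.
Each ball $\{u,v\}$ appears twice, with factors $\frac{r_u}{r_u+r_v}$ and $\frac{r_v}{r_u+r_v}$ that add up to one.
Therefore
\[
 \sum_v\E(L_v-c)^+\le\sum_{\{u,v\}\in E}\lambda_{uv}\frac{\gamma_u+\gamma_v}{2}
 =\sum_v\frac{r_v\gamma_v}{2}=\sum_v\frac12\Psi_{2c}(2d_v).
\]
By~\eqref{eq:rr}, the last expression is the total expected overflow above $c$ of variables $B_v\sim\RR_2(d_v)$.
The total means agree by~\eqref{eq:total}, so Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Time-Varying Rates and a Fixed Number of Balls}

On regular instances, Move-to-Back starts from a uniformly random order and uses only the sequence of arriving balls.
This gives two extensions of Theorem~\ref{thm:regular}.
The first is a partial answer to the question in~\cite{HLLXY} about non-homogeneous arrivals.

\begin{corollary}
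Suppose the rates $\lambda_{uv}(t)$ are bounded and piecewise continuous, and at each time $t$ all bins have the same incident rate $r(t)$.
Then Move-to-Back, with a uniformly random initial order and no additional moves, gives $L_v\sim\RR_2\big(\frac12\int_0^1r(t)\,\dif t\big)$ for every bin $v$.
\end{corollary}

\begin{proof}
The drift computation in Lemma~\ref{lem:closed} holds with $\mu_u=\mu_v=r(t)$ for every pair $u\ne v$, adjacent or not.
So the proof of Theorem~\ref{thm:regular} gives $\phi_0'=r(t)/2$ and $\phi_j'=r(t)(\phi_{j-1}-\phi_j)$, with zero initial values.
By~\eqref{eq:psi}, the unique solution is $\phi_j(t)=\frac12\Psi_j\big(\int_0^tr(y)\,\dif y\big)$.
\end{proof}

The second concerns the usual discrete-time graphical model.

\begin{corollary}
Suppose $m$ edges are drawn independently and uniformly from a regular graph on $n$ vertices.
Under Move-to-Back, each load is distributed as $\lfloor(N+U)/2\rfloor$, where $N\sim\Bin(m,2/n)$, and $U$ is independent and uniform on $\{0,1\}$.
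\end{corollary}

\begin{proof}
Let $p_m$ and $p_m'$ be the probabilities that the load and $\lfloor(N+U)/2\rfloor$, respectively, take a given value.
If $m\sim\Poisson(x)$, we obtain an $(x/n)$-regular instance, and $N\sim\Poisson(2x/n)$.
So Theorem~\ref{thm:regular} gives $\sum_m(p_m-p_m')x^m/m!=0$ for all $x>0$.
Hence $p_m=p_m'$ for every $m$.
\end{proof}

\subsection{Comparison with Mark-and-Swap}

Mark-and-Swap guarantees $L_v\succeq\MarkSwap(d_v)$ on every two-choice instance, for an explicit family of distributions $\MarkSwap(x)$~\cite[Section~5]{HLLXY}.
Lemma~\ref{lem:optimal} then implies $\RR_2(d)\succeq\MarkSwap(d)$, so Move-to-Back has the better guarantee on all regular instances.

The same is true on all instances with degrees at most $1$.
For $x\le1$, $\MarkSwap(x)$ is defined as the independent sum of a Bernoulli variable of mean $(1-\frac1e)x$ and a $\Poisson(x(1-T)^+)$ variable, where $T\sim\Exp(1)$.
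This is the distribution of $\Bin(M,x)$ with $M\sim\MarkSwap(1)$.
For convex $f$, the map $n\mapsto f(\Bin(n,x))$ is convex, since its second difference is $x^2$ times an average of second differences of $f$.
So Theorem~\ref{thm:bounded} with $d=1$ gives $L_v\succeq\MarkSwap(d_v)$, through the stronger intermediate distribution $\Bin(B,d_v)$ with $B\sim\RR_2(1)$.

When the degrees are large and very uneven, Mark-and-Swap can still give the better guarantee to an individual low-degree bin.
Attaining $\RR_2(d_v)$ at every bin of such an instance is the two-choice case of the problem left open in the introduction.

\end{document}
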